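\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pp}[1]{\par\medskip\refstepcounter{thm}%
  \noindent\textbf{\thethm. #1.} \ignorespaces}{\par\medskip}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ir}{[\tfrac{1}{r}]}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
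\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The Nisnevich conjecture via formal arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \v{C}esnavi\v{c}ius's theorem on generically trivial
torsors over the complement of a smooth divisor: the Nisnevich conjecture in
equal characteristic, together with its quasi-split variants in mixed
characteristic. We leave the locus where the torsor is nontrivial along a formal
arc on which both the equation of the divisor and the reductive group are
constant. Such arcs come from the Bertini theorem, applied to a twisted form of a
constant affine scheme, and from Weierstrass preparation. They lead directly to
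the known results about torsors over a relative projective line, and they replace
the presentation lemmas, the equating of group schemes, and the d\'evissages for
extending torsors on relative curves.
\end{abstract}

\maketitle
\tableofcontents

\section{The Nisnevich conjecture and an overview of the proof}

Nisnevich conjectured in \cite[Conjecture~1.3]{Nis89} that, for a regular local
ring $R$ with a regular parameter $r$, a generically trivial torsor over $R\ir$
under a reductive $R$-group is trivial. For $\mathrm{GL}_n$ this is a question of
Quillen \cite{Qui76}, and for a unit $r$ it is the Grothendieck--Serre
conjecture. Fedorov showed in \cite{Fed21} that some isotropy hypothesis is
necessary. The one used is the following.

\begin{defn}[{\cite[Definition~8.1]{Ces22a}}]
Write the adjoint quotient of a reductive group $G$ over a scheme $S$ canonically
as $\prod_i \mathrm{Res}_{S_i/S}(G_i)$, where $i$ runs over the connected Dynkin
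types, $S_i \to S$ is finite \'etale, and $G_i$ is adjoint with simple geometric
fibers of type $i$. The group $G$ is \emph{totally isotropic} if, Zariski locally
on $S$, every $G_i$ contains $\bG_{m,\,S_i}$.
\end{defn}

This property is preserved by base change, and quasi-split groups have it. Our
goal is a simpler proof of the following theorem of \v{C}esnavi\v{c}ius.

\begin{thm}[{\cite[Theorem~1.3]{Ces24}}]\label{thm:main}
For a regular semilocal ring $R$, an $r \in R$ that lies in the square of no
maximal ideal, and a reductive $R\ir$-group $G$, we have
\[
\Ker\bigl(H^1(R\ir, G) \to H^1(\Frac(R), G)\bigr) = \{*\}
\]
under either of the following assumptions\/{\upshape:}
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{m:equal} {\upshape(\S\ref{pp:equal})} $R$ contains a field and $G$
extends to a reductive $R$-group whose base change to $R/(r)$ is totally
isotropic\/{\upshape;}
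\item\label{m:mixed} {\upshape(\S\ref{pp:mixed})} $R$ is flat with geometrically
regular fibers over a Dedekind subring $\cO$ with $r \in \cO$, and $G$ is the base
change of a quasi-split reductive group over $R$ or over $\cO\ir$.
\end{enumerate}
\end{thm}

Part \ref{m:equal} was known earlier for vector bundles in the geometric local
case by Bhatwadekar--Rao \cite{BR83}, and for totally isotropic $G$ over an
infinite field by Fedorov \cite{Fed21}. For a unit $r$, the theorem amounts to the
cases of the Grothendieck--Serre conjecture proved in \cite{FP15}, \cite{Pan20},
and \cite{Ces22a}. Among later works, Guo--Liu \cite{GL23} treat variants of
\ref{m:mixed} for constant groups over Pr\"ufer bases. Liu \cite{Liu26} proves the
unramified Grothendieck--Serre conjecture and then treats divisors that are smooth
over a Dedekind base, using elementary factorizations and weak approximation.

The proofs of \ref{m:equal} in \cite{Fed21} and \cite{Ces24} fiber a variety into
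curves \emph{transversal} to the divisor $\{r = 0\}$. They must then extend a
torsor across a finite \'etale subscheme of a relative curve, which takes a
relative Grothendieck--Serre theorem and a series of reembeddings
\cite[\S\S6--7]{Ces24}. We move \emph{parallel} to the divisor instead, so that
$r$ is a constant and this extension problem does not arise. The paths along which
we move are the following.

\begin{defn}\label{def:arc}
Let $X$ be an affine scheme over a ring $\cO$, let $Z \subset X$ be closed, let
$A$ be a Noetherian $\cO$-algebra, and let $s \in X(A)$. An \emph{arc from $s$
that leaves $Z$} is an ideal $I \subset tA[t]$ that contains a monic polynomial,
together with an $\cO$-morphism
\[
\gamma\colon \Spec \Lambda \to X, \quad\text{where}\quad
\Lambda := \varprojlim\nolimits_n A[t]/I^n,
\]
such that $\gamma|_{\{t = 0\}} = s$ and, set-theoretically,
$\gamma^{-1}(Z) \subset V(I\Lambda)$. For $A$-schemes $X$ we take $\cO = A$.
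\end{defn}

The ring $\Lambda$ is Noetherian and $A[t]$-flat, satisfies
$\Lambda/t\Lambda = A$, and is semilocal if $A$ is. All the geometry that we need
is in the following statement.

\begin{thm}[\S\ref{pp:arcs}]\label{thm:arcs}
For a smooth, affine, connected scheme $X$ over a Dedekind domain $\cO$, a closed
subscheme $Z \subset X$, a reductive $X$-group $G$, a Noetherian semilocal
$\cO$-algebra $A$, and an $s \in X(A)$, there is an arc $\gamma$ from $s$ that
leaves $Z$ and satisfies $\gamma^*G \simeq (s^*G)_\Lambda$, provided that either
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{m:codim} $Z$ is of codimension $> \dim \cO$ in $X${\upshape;} or
\item\label{m:complete} for some maximal ideal $\fp \subset \cO$, the ring $A$ is
$\fp$-adically complete and $Z_{\cO/\fp}$ is nowhere dense in $X_{\cO/\fp}$.
\end{enumerate}
\end{thm}

An arc produces a torsor over a projective line (\S\ref{sec:torsors}). In this
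way, case \ref{m:codim} gives Theorem~\ref{thm:main}~\ref{m:mixed} and the
Grothendieck--Serre conjecture over a field $k$. Case \ref{m:complete}, applied
with $\cO = k[r]$, extends the torsor in Theorem~\ref{thm:main}~\ref{m:equal}
across $\{r = 0\}$.

The second simplification concerns the constancy of $G$, which is usually arranged
by a separate result about equating group schemes, see \cite[Theorem~3.6]{PSV15}
or \cite[Lemma~4.3]{Ces24}. We observe that the scheme of pairs of a point $x$ of
$X$ and a suitable isomorphism $s^*G \simeq x^*G$ is a twisted form of an affine
$\cO$-scheme, and we draw the arc directly in it (\S\ref{sec:twist}).

Our starting point is the same as that of \cite{Ces24}: the theorem of
\v{C}esnavi\v{c}ius--Fedorov about torsors over $\bP^1$, quoted there and in
Theorem~\ref{thm:P1} below. Beyond it we use the Popescu and Bertini theorems,
formal gluing, and the basic theory of group schemes. We quote no result proved in
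\cite{Ces24}, no presentation lemma, and no case of the Grothendieck--Serre
conjecture.

Several ideas below are borrowed. Reducing to the projective line is the strategy
of \cite{CTO92}, \cite{PSV15}, and \cite{FP15}. Completing along $r$ goes back to
\cite{Nis89}. Weierstrass preparation is a classical tool for vector bundles over
power series rings, see \cite[Chapter~V]{Lam06}, and gaining finiteness by
Henselizing is familiar from \cite{SS18} and \cite{DKO}. The use of a Borel
subgroup in \S\ref{sec:mixed} follows \cite{Fed22b}, \cite{Ces22a}, and
\cite{Ces24}. Further credits appear where they apply.

\begin{pp}{Notation and conventions}
Fields count as Dedekind domains, and a scheme of negative dimension is empty.
Reductive groups have connected fibers, as in \cite{SGA3}. The \emph{residue
fields} of a semilocal ring are those of its maximal ideals, and the \emph{closed
fibers} of a scheme over it are the fibers over these fields. We write $k_w$ for
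the residue field of a point $w$. We often use that, for a smooth affine scheme
$Y$ over a ring $A$ that is complete for an ideal $\fa$, the map
$Y(A) \to Y(A/\fa)$ is surjective.
\end{pp}

\section{Torsors along an arc}\label{sec:torsors}

In Proposition~\ref{prop:trivial} we explain how arcs trivialize torsors. It rests
on the following two known results. For an earlier form of the first, see
\cite[Theorem~6]{Fed22a}; its semilocal case is also due to Panin--Stavrova.

\begin{thm}[{\cite[Theorems~3.6 and 4.2]{CF}}]\label{thm:P1}
For a reductive group $G$ over a ring $A$ and a $G$-torsor $\cE$ over $\bP^1_A$
that is trivial at $\{t = \infty\}$, if $A$ is semilocal or $G$ is totally
isotropic, then $\cE$ is trivial at $\{t = 0\}$. \qed
\end{thm}

\begin{lemma}[{\cite[th\'eor\`eme~1.1]{MB96}, \cite[Proposition~4.2.1]{Ces22b}}]
\label{lem:glue}
Let $S' \to S$ be a flat map of Noetherian affine schemes that is an isomorphism
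over a closed subscheme $W \subset S$, and let $G$ be a reductive $S$-group. If a
$G$-torsor over $S'$ and a $G$-torsor over $S \setminus W$ become isomorphic over
$S' \setminus W$, then both are pullbacks of one $G$-torsor over $S$. \qed
\end{lemma}

\begin{prop}\label{prop:trivial}
Let $A$, $I$, and $\Lambda$ be as in Definition~{\upshape\ref{def:arc}}, let
$r \in A$, and let $G$ be a reductive $A\ir$-group. Let $F$ be a $G$-torsor over
$\Lambda\ir$ that away from $V(I)$ is trivial or, more generally, reduces to the
unipotent radical $U$ of a parabolic $A\ir$-subgroup of $G$. If $A\ir$ is
semilocal or $G$ is totally isotropic, then $F|_{\{t = 0\}}$ is trivial.
\end{prop}

\begin{proof}
Let $S$ and $S'$ be the complements of $V(I)$ in $\bA^1_{A[1/r]}$ and in
$\Spec \Lambda\ir$. We claim that
\[
H^1(S, U) \to H^1(S', U) \quad\text{is surjective.}
\]
(This is the excision of \cite[Lemma~7.2]{Ces22a}. In equal characteristic we only
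need $U = 1$.) For a vector group $N$ over $A\ir$ and $i > 0$, the $A[t]$-module
$H^i(S, N)$ vanishes after inverting any element of $I$, so tensoring with
$\Lambda$ does not change it. By flat base change, $H^i(S, N) \cong H^i(S', N)$.
By \cite[XXVI, 2.1]{SGA3}, the group $U$ is an iterated central extension of
vector groups. We induct on their number, using the exact sequence
\[
H^1(-, N) \to H^1(-, U) \to H^1(-, U/N) \to H^2(-, N)
\]
for a central vector subgroup $N \subset U$, in which the nonempty fibers of the
middle map are the $H^1(-, N)$-orbits. The image of a $\xi' \in H^1(S', U)$ in
$H^1(S', U/N)$ descends to $S$ by induction. The obstruction to lifting the
descended class dies over $S'$, so it vanishes, and we get a lift
$\xi \in H^1(S, U)$. The classes $\xi|_{S'}$ and $\xi'$ differ by an element of
$H^1(S', N) \cong H^1(S, N)$, and adjusting $\xi$ by this element proves the
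claim.

By the claim and Lemma~\ref{lem:glue}, the torsor $F$ is the pullback of a
$G$-torsor $\cE$ over $\bA^1_{A[1/r]}$ that reduces to $U$ over $S$. Choose a
monic $f \in I$. Since $U$-torsors over affine schemes are trivial, $\cE$ is
trivial away from $V(f)$. We glue it with the trivial torsor over
$\bP^1_{A[1/r]} \setminus V(f)$, and Theorem~\ref{thm:P1} shows that
$\cE|_{\{t = 0\}} \simeq F|_{\{t = 0\}}$ is trivial.
\end{proof}

\section{Building arcs and lifting them}\label{sec:build}

We build arcs first in curves and then, in Proposition~\ref{prop:affine}, in
higher dimensions. The case of curves is a form of the standard reembedding
argument, including Panin's trick for finite residue fields; compare with
\cite{Pan20} and \cite[Lemmas~6.1 and 6.3]{Ces22a}.

\begin{lemma}\label{lem:curve}
For a Noetherian semilocal ring $A$, an affine $A$-scheme $C$ of finite type, an
$A$-finite closed subscheme $W \subset C$ at whose points $C$ is $A$-smooth of
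relative dimension $1$, and an $s \in W(A)$, there is an arc from $s$ that leaves
$W$.
\end{lemma}

\begin{proof}
We first arrange that $(W_k)_{\mathrm{red}}$ embeds into $\bA^1_k$ for every
finite residue field $k$ of $A$. For $n \ge 3$, the Chinese remainder theorem
gives a monic $F \in \Gamma(C, \cO_C)[u]$ of degree $n$ such that $u$ divides
$s^*F$ and, for each closed point $w \in W$, the image $F_w \in k_w[u]$ satisfies:
\begin{itemize}
\item $F_w$ is separable;
\item if $k_w$ is finite, then $F_w$ is irreducible for $w$ not on $s$, and
$F_w/u$ is irreducible for $w$ on $s$.
\end{itemize}
The scheme $C' := V(F) \subset \bA^1_C$ is finite over $C$ and is \'etale over $C$
along the preimage $W'$ of $W$, and $s$ lifts to $s' := (s, 0) \in W'(A)$. For
finite $k$, the fiber $W'_k$ consists of the $k$-point $s'_k$ and of $\# W_k$
further points, all of degree $\ge n - 1$. The number of closed points of
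$\bA^1_k$ of degree $m$ tends to infinity with $m$, so $(W'_k)_{\mathrm{red}}$
embeds into $\bA^1_k$ for large $n$. An arc for $(C', W', s')$ projects to one for
$(C, W, s)$, so we may replace the latter by the former.

Let $W_1 \subset C$ be the first infinitesimal neighborhood of $W$, which is also
$A$-finite. We claim that $(W_1)_k$ embeds into $\bA^1_k$ for every residue field
$k$ of $A$. Over a perfect field, a finite subscheme of a smooth curve has the form
$\bigsqcup_w \Spec k_w[x]/(x^{e_w})$, so it embeds into the affine line whenever
its reduction does. This settles finite $k$. For infinite $k$, the elements that
generate the coordinate algebra of $(W_1)_k$ are the $k$-points of an open in an
affine space. This open has a $\ov{k}$-point by the perfect case, so it has a
$k$-point.

Lift these embeddings to a map $\tau\colon C \to \bA^1_A$ and subtract a constant
to get $\tau(s) = 0$. By the Nakayama lemma, $\tau|_{W_1}$ is a closed immersion.
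Thus, $d\tau$ generates $\Omega_{W_1/A}|_W = \Omega_{C/A}|_W$, so $\tau$ is
\'etale along $W$. The ideal $I \subset tA[t]$ of $\tau(W)$ contains a monic
polynomial because $W$ is $A$-finite. By \'etaleness, the map
$\Spec A[t]/I \cong W \subset C$ lifts uniquely to an $\bA^1_A$-morphism
$\Spec A[t]/I^m \to C$ for each $m$. In the limit we get an $\bA^1_A$-morphism
$\gamma\colon \Spec \Lambda \to C$ with $\gamma|_{\{t = 0\}} = s$, and
$\gamma^{-1}(W) \subset V(I\Lambda)$ because $\tau(W) = V(I)$.
\end{proof}

We use the Bertini theorem in the following form. Over an infinite field, a general
hypersurface of degree $\ge 2$ through $y$ works, see \cite[XI, 2.1]{SGA4}. Over a
finite field, one applies Poonen's \cite[Theorem~1.2]{Poo04}, prescribing the
equation on $\Sigma$ and on the first infinitesimal neighborhood of $y$.

\begin{lemma}\label{lem:Bertini}
For a field $k$, a smooth subscheme $Y \subset \bP^n_k$ of pure dimension $d > 0$,
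a $y \in Y(k)$, and a finite set $\Sigma$ of closed points of $\bP^n_k$ not on
$Y$, in every large degree there is a hypersurface that contains $y$, misses
$\Sigma$, and meets $Y$ in a smooth scheme of pure dimension $d - 1$. \qed
\end{lemma}

\begin{prop}\label{prop:affine}
Let $A$ be a Noetherian semilocal ring, let $Y \subset \bA^n_A$ be a closed
subscheme that is $A$-smooth of relative dimension $d > 0$ at the points of its
closed fibers, and let $\ov{Z} \subset \bP^n_A$ be a closed subscheme. If the
closed fibers of $\partial := \ov{Z} \setminus \bA^n_A$ are of dimension
$\le d - 2$, then from every $s \in Y(A)$ there is an arc in $Y$ that leaves
$Y \cap \ov{Z}$.
\end{prop}

\begin{proof}
If $d = 1$, then $\partial$ is proper over $A$ with empty closed fibers, so it is
empty. Thus, $\ov{Z}$ is both proper and affine, so it is $A$-finite, and so is
$W := (Y \cap \ov{Z}) \cup s$. The closed points of $W$ lie in the closed fibers,
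so $Y$ is smooth of relative dimension $1$ along $W$, and Lemma~\ref{lem:curve}
applies.

If $d > 1$, we translate to make $s$ the origin. For each residue field $k$ of
$A$, we apply Lemma~\ref{lem:Bertini} to $Y_k$ and $s_k$, with a $\Sigma$ that
consists of one closed point from each irreducible component of $\partial_k$. We
choose the hypersurfaces to be of the same degree and lift their equations,
coefficient by coefficient, to a form $h$ over $A$ that vanishes at the origin. By
the Jacobian criterion, $Y \cap V(h)$ is $A$-smooth of relative dimension $d - 1$
at the points of its closed fibers. The closed fibers of $\partial \cap V(h)$ are
of dimension $\le d - 3$. We conclude by induction, applied to $Y \cap V(h)$ and
$\ov{Z} \cap V(h)$.
\end{proof}

Over a complete base it suffices to find an arc modulo the ideal of definition.
This is a form of Weierstrass preparation.

\begin{lemma}\label{lem:lift}
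For a Noetherian ring $A$ that is complete for an ideal $\fa$, a smooth affine
$A$-scheme $Y$, a closed $Z \subset Y$, and an $s \in Y(A)$, if there is an arc
from $s_{A/\fa}$ that leaves $Z_{A/\fa}$, then there is an arc from $s$ that leaves
$Z$.
\end{lemma}

\begin{proof}
Let $(I_0, \gamma_0)$ be the given arc, let $I' \subset A[t]$ be the preimage of
$I_0$, and let $\Lambda'$ be the $I'$-adic completion of $A[t]$. Then $\gamma_0$
is a point of $Y$ over $\Lambda'/\fa\Lambda'$ and, since $A$ is complete, $s$ is a
point over $\Lambda'/t\Lambda' = A$. They agree over $A/\fa$, so they glue to a
point over $\Lambda'/(\fa\Lambda' \cap t\Lambda')$. The ring $\Lambda'$ is complete
for every ideal contained in $I'\Lambda'$, so this point lifts to a
$\gamma' \in Y(\Lambda')$.

Let $J \subset \Lambda'$ be $t$ times the ideal of $\gamma'^{-1}(Z)$. Since
$\gamma_0$ leaves $Z_{A/\fa}$ and $I_0 \subset (t)$, for some $n$ we have
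\begin{equation}\label{eq:power}
I'^n\Lambda' \subset J + \fa\Lambda'. \tag{$*$}
\end{equation}
As $I'$ contains a monic polynomial, finitely many powers of $t$ therefore
generate the $A$-module $\Lambda'/J$ modulo $\fa$. This module is $\fa$-adically
separated and $A$ is complete, so the same powers generate $\Lambda'/J$ itself
\cite[Theorem~8.4]{Mat89}. Consequently, $\Lambda'/J \cong A[t]/I$ for an ideal
$I$ that contains a monic polynomial, and $I \subset tA[t]$ because
$J \subset t\Lambda'$.

By \eqref{eq:power}, we have $I'^n \subset I + \fa A[t]$, so the $I'$-adic and
$\fa$-adic topologies agree on each $A[t]/I^m$. This ring is $A$-finite, so it is
complete for them, and hence is a $\Lambda'$-algebra. In the limit over $m$, we get
an $A[t]$-algebra map $\Lambda' \to \Lambda$. The image $\gamma \in Y(\Lambda)$ of
$\gamma'$ satisfies $\gamma|_{\{t = 0\}} = s$ and
$\gamma^{-1}(Z) \subset V(J\Lambda) \subset V(I\Lambda)$.
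\end{proof}

\section{Arcs along which a reductive group is constant}\label{sec:twist}

To deduce Theorem~\ref{thm:arcs}, we encode $G$ by a torsor, compactify this
torsor equivariantly over $\cO$, and only then twist. The dimension bound in
Proposition~\ref{prop:affine} may then be checked over $\cO$, where it is easy.

\begin{pp}{Reductive groups as twists}\label{pp:twist}
Let $G$ be a reductive group over a connected, normal, Noetherian scheme $X$, and
let $G_0$ be the split group of the same type. By \cite[XXIV, \S1]{SGA3}, the
scheme $\Isom(G_0, G)$ is a torsor under
$\mathrm{Aut}(G_0) = G_0^\ad \rtimes \mathrm{Out}(G_0)$, where $\mathrm{Out}(G_0)$
is a constant group. Its quotient by $G_0^\ad$ is \'etale locally constant over
the normal $X$, so the connected components of this quotient are finite \'etale
over $X$ \cite[X, 5.14]{SGA3}. Any one component is a torsor under its stabilizer
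$\Gamma \subset \mathrm{Out}(G_0)$, which is therefore finite. The preimage
$P \subset \Isom(G_0, G)$ of this component is a torsor under the smooth affine
group $H := G_0^\ad \rtimes \Gamma$, which is defined over $\mathbb{Z}$, and $G$ is
the twist of $G_0$ by $P$.
\end{pp}

\begin{pp}{Proof of Theorem~\ref{thm:arcs}}\label{pp:arcs}
Let $P \to X$ be the $H$-torsor of \S\ref{pp:twist} and let $Z_P \subset P$ be the
preimage of $Z$. The $\cO$-scheme $P$ is smooth and affine, of some pure relative
dimension $d$. By replacing $X$ with $\bA^1_X$ if needed, we assume that $d > 0$.
Set $Q := s^*P$ and consider the functor on $A$-algebras
\[
Y(A') := \{(x, \iota) \mid x \in X(A') \text{ and }
\iota\colon Q_{A'} \xrightarrow{\ \sim\ } x^*P
\text{ is an isomorphism of $H$-torsors}\}.
\]
Such a pair is the same as an $H$-equivariant $A'$-morphism
$Q_{A'} \to P \otimes_\cO A'$. Thus, $Y$ is the twist of the $H$-scheme
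$P \otimes_\cO A$ by $Q$, so it is a smooth affine $A$-scheme of pure relative
dimension $d$. The preimage $Z_Y \subset Y$ of $Z$ is the twist of
$Z_P \otimes_\cO A$.

It suffices to find an arc in $Y$ from $(s, \mathrm{id})$ that leaves $Z_Y$.
Indeed, its projection $\gamma$ to $X$ satisfies $\gamma^*P \simeq Q_\Lambda$, so
also $\gamma^*G \simeq (s^*G)_\Lambda$. We will find it without using the
connectedness of $X$ again. By Lemma~\ref{lem:lift} applied to $Y$, case
\ref{m:complete} then follows from case \ref{m:codim} over the field $\cO/\fp$. So
we assume \ref{m:codim}, and $Z_P$ is of codimension $> \dim \cO$ in $P$.

The $\cO$-algebra $\Gamma(P, \cO_P)$ is generated by a finitely generated
$H$-stable submodule $M$ \cite[\S1.5]{Ser68}, which is torsion free, so
projective. We get $H$-equivariant immersions, closed and open respectively,
\[
P \subset \bV := \Spec \Sym(M) \subset \ov{\bV} := \Proj \Sym(M \oplus \cO).
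\]
The schematic closure $\ov{Z}_P \subset \ov{\bV}$ of $Z_P$ is $H$-stable because
$H$ is flat. We claim that the $\cO$-fibers of $\ov{Z}_P \setminus \bV$ are of
dimension $\le d - 2$, and we check this for each irreducible component $Z'$ of
$Z_P$.
\begin{itemize}
\item If $Z'$ lies over a closed point of $\Spec \cO$, then it is a variety of
dimension $\le d - 1$, so its boundary is of dimension $\le d - 2$.
\item Otherwise $\dim \cO = 1$ and the generic fiber of $Z'$ is nonempty of
dimension $\le d - 2$. The reduced closure of $Z'$ is flat and projective over
$\cO$, so all of its fibers are of dimension $\le d - 2$.
\end{itemize}

We now base change to $A$ and twist by $Q$. The twist of $M \otimes_\cO A$ is
projective of constant rank over the semilocal $A$, so it is free. Thus,
$P \subset \bV \subset \ov{\bV} \supset \ov{Z}_P$ becomes
\[
Y \subset \bA^n_A \subset \bP^n_A \supset \ov{Z} \quad\text{with}\quad
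Y \cap \ov{Z} = Z_Y.
\]
\'Etale locally on $A$ twisting changes nothing, so the fibers of
$\ov{Z} \setminus \bA^n_A$ are of dimension $\le d - 2$.
Proposition~\ref{prop:affine} gives the arc. \qed
\end{pp}

\section{The quasi-split cases over a Dedekind base}\label{sec:mixed}

A Borel subgroup simplifies a generically trivial torsor away from codimension
$2$, which is what Theorem~\ref{thm:arcs}~\ref{m:codim} requires over a Dedekind
base. We begin with a reduction common to both parts of Theorem~\ref{thm:main}.

\begin{pp}{Reduction to the geometric case}\label{pp:Popescu}
In Theorem~\ref{thm:main}, let $E$ be a generically trivial $G$-torsor over
$R\ir$. By passing to connected components, we assume that $R$ and $\cO$ are
domains; note that $r \neq 0$. In case \ref{m:equal}, we let $\cO$ be the prime
subfield of $R$, which is perfect. In both cases $R$ is flat over $\cO$ with
geometrically regular fibers, so, by the Popescu theorem \cite[Tag~07GC]{SP}, it is
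a filtered direct limit of smooth $\cO$-algebras. It is then also the limit of
their semilocalizations at the preimages of the maximal ideals of $R$.

The element $r$, the group $G$ with the structure that the hypotheses give it, the
torsor $E$, and a trivialization of $E$ over a nonempty principal open are all of
finite presentation, so they descend to one of these semilocalizations. There $r$
still lies in the square of no maximal ideal. Thus, we may assume that \emph{$R$
is the semilocal ring at finitely many points of a smooth, affine, connected
$\cO$-scheme $X$}. By \emph{shrinking} $X$ we mean replacing it with an affine open
neighborhood of these points.
\end{pp}

The following lemma is a variant of results of Colliot-Th\'el\`ene--Sansuc
\cite{CTS78}, \cite{CTS87}.

\begin{lemma}\label{lem:tori}
Let $S$ be a regular integral scheme, let $\Gamma$ be a finite group, and let
$S' \to S$ be a $\Gamma$-torsor with $\Pic(S'/\Gamma') = 0$ for every subgroup
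$\Gamma' \subset \Gamma$. If $T$ is the twist by $S'$ of a split torus with a
$\Gamma$-action, then every generically trivial $T$-torsor over $S$ is trivial.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be the rings of rational functions of $S$ and $S'$, and let $L$ be
the cocharacter lattice of the split torus. A prime divisor of $S'$ with
stabilizer $\Gamma'$ descends to $S'/\Gamma'$, so it is the divisor of a
$\Gamma'$-invariant element of $K'^\times$. By choosing such an element for one
prime divisor in each orbit, we get a $\Gamma$-equivariant section of
$\mathrm{div}\colon K'^\times \to \Div(S')$. Hence
\[
T(K) = (L \otimes K'^\times)^\Gamma \to (L \otimes \Div(S'))^\Gamma
\quad\text{is surjective.}
\]
Over $S'$, a $T$-torsor is a tuple of line bundles, so a $K$-point of the torsor
has a divisor in $(L \otimes \Div(S'))^\Gamma$. After translation by an element of
$T(K)$, this divisor is zero. The $K$-point then extends to a $\Gamma$-invariant
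section over $S'$, which descends to $S$.
\end{proof}

\begin{pp}{Proof of Theorem~\ref{thm:main}~\ref{m:mixed}}\label{pp:mixed}
We work in the setting of \S\ref{pp:Popescu}. We write $G$ also for the given
quasi-split group over $R$ (resp.,~over $\cO\ir$), fix a Borel subgroup
$B \subset G$ with unipotent radical $U$, and set $T := B/U$. The scheme $E/B$ is
proper over $R\ir$, so the image in it of a generic section of $E$ extends over an
open $S \subset \Spec R\ir$ whose complement is of codimension $\ge 2$. In other
words, $E|_S$ reduces to a generically trivial $B$-torsor $E_B$.

By \S\ref{pp:twist}, the torus $T$ is the twist of a split torus by a connected
$\Gamma$-torsor over $R$ (resp.,~over $\cO\ir$) with $\Gamma$ finite. Let $S'$ be
the pullback of this torsor to $S$. Each $S'/\Gamma'$ is open in the spectrum of a
finite \'etale $R$-algebra (resp.,~of $R \otimes_\cO \cO'$, where $\cO'$ is the
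normalization of $\cO$ in a finite separable extension of $\Frac(\cO)$). This ring
is regular and semilocal: in the second case, this is because $\cO'$ is Dedekind
and $\cO$-finite and $X$ is $\cO$-smooth. Thus, $\Pic(S'/\Gamma') = 0$. By
Lemma~\ref{lem:tori}, the $T$-torsor $E_B/U$ is trivial, so $E|_S$ reduces to $U$.

The closure $Z \subset X$ of the complement of $S$ in $\Spec R\ir$ is of
codimension $\ge 2$. We shrink $X$ so that $B \subset G$ is defined over $X$ in the
first case and so that, in both cases, $E$ is defined over $X\ir$ and reduces to
$U$ over $X\ir \setminus Z$. Theorem~\ref{thm:arcs}~\ref{m:codim}, applied to $G$
(resp.,~to the trivial group), gives an arc $\gamma$ from the canonical point
$s \in X(R)$ that leaves $Z$. Since $r \in \cO$, it maps $\Spec \Lambda\ir$ to
$X\ir$.

The pullback of $B \subset G$ along this map is isomorphic to the base change of
$B_{R[1/r]} \subset G_{R[1/r]}$. In the second case this holds because $\gamma$ is
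an $\cO$-morphism. In the first case it holds because
$\gamma^*G \simeq (s^*G)_\Lambda$ and Borel subgroups over the semilocal ring
$\Lambda$ are conjugate \cite[XXVI, 5.2 and 5.5]{SGA3}. As $G$ is totally
isotropic, Proposition~\ref{prop:trivial} applies to $\gamma^*E$ and shows that
$(\gamma^*E)|_{\{t = 0\}} = E_{R[1/r]}$ has a section. \qed
\end{pp}

\section{The Nisnevich conjecture in equal characteristic}\label{sec:equal}

Over a field $k$ we use two arcs. The first is drawn over $k[r]$ and extends the
torsor across the divisor. The second is drawn over $k$ and trivializes the
extension.

\begin{pp}{Proof of Theorem~\ref{thm:main}~\ref{m:equal}}\label{pp:equal}
We work in the setting of \S\ref{pp:Popescu}, so $X$ is smooth over a perfect field
$k$. We write $G$ also for the given extension to $R$, and we shrink $X$ so that
$r$ and $G$ are defined over $X$ and $E$ is defined over $X\ir$. We first show that
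$E$ extends to a $G$-torsor over $R$, and for this we may assume that
$r \notin R^\times$. Since $R/(r)$ is regular, we may shrink $X$ so that the
divisor $D := V(r)$ is $k$-smooth and $G_D$ is totally isotropic.

Let $\wh{R}$ be the $r$-adic completion of $R$, which is Noetherian and semilocal,
and let $s \in X(\wh{R})$ be the canonical point. The group $s^*G$ is totally
isotropic. Indeed, since $D$ is $k$-smooth, the reduction of $s$ modulo $r$ lifts
to a $k$-morphism $s'\colon \Spec \wh{R} \to D$. With $P$ and $H$ as in
\S\ref{pp:twist}, the smooth affine $\wh{R}$-scheme $\Isom_H(s^*P, s'^*P)$ has a
point modulo $r$, so it has an $\wh{R}$-point. Hence $s^*G \simeq s'^*(G_D)$.

Choose a dense open $X^\circ \subset X\ir$ over which $E$ is trivial and let
$Z \subset X$ be the closure of $X\ir \setminus X^\circ$. The irreducible
components of $Z$ are of dimension $< \dim X$ and are not contained in $D$, so
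$Z \cap D$ is nowhere dense in $D$. The map $X \to \Spec k[r] = \bA^1_k$ is flat
and its fiber $D$ is smooth, so it is smooth on some affine open $X' \supset D$.
The point $s$ factors through $X'$ because the closed points of $\Spec \wh{R}$ map
to $D$.

We apply Theorem~\ref{thm:arcs}~\ref{m:complete} to $X'$ with $\cO = k[r]$,
$\fp = (r)$, and $A = \wh{R}$. It gives an arc $\gamma$ from $s$ that leaves $Z$
and satisfies $\gamma^*G \simeq (s^*G)_\Lambda$. Since $\gamma$ is a
$k[r]$-morphism, $\gamma^*E$ is an $s^*G$-torsor over $\Lambda\ir$, and it is
trivial away from $V(I)$. By Proposition~\ref{prop:trivial}, the torsor $E$ is
trivial over $\wh{R}\ir$. By Lemma~\ref{lem:glue}, we may glue it with the trivial
torsor over $\wh{R}$ to extend it to a $G$-torsor $\cE$ over $R$.

It remains to trivialize $\cE$. We shrink $X$ so that $\cE$ is defined over $X$,
where it is trivial away from some closed $Z' \subsetneq X$.
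Theorem~\ref{thm:arcs}~\ref{m:codim}, with $\cO = k$ and $A = R$, gives an arc from
the canonical $R$-point that leaves $Z'$ and along which $G$ is constant. Since $R$
is semilocal, Proposition~\ref{prop:trivial}, with $1$ in place of $r$, applies to
the pullback of $\cE$ along this arc. It shows that $\cE$ is trivial over $R$, so
$E$ is trivial over $R\ir$. \qed
\end{pp}

\end{document}
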